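\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}
\title[A short proof of duality for Ext-groups]
{A short proof of Ext-duality and of Ext-vanishing for discrete series of graded Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

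\begin{abstract}
We give short proofs of two theorems of K.~Y.~Chan on graded affine Hecke algebras: the duality for $\mathrm{Ext}$-groups, including its form for the Yoneda product, and the vanishing of higher extensions between tempered modules and discrete series. Both are read off from the ordinary Koszul complex of the polynomial subalgebra. Non-crystallographic root systems and arbitrary complex parameters are allowed.
\end{abstract}
\maketitle

\section{Introduction}\label{s intro}

\subsection{}
Lusztig's graded affine Hecke algebra $\HH$ \cite{Lu} is built from a finite reflection group $W$ and a polynomial algebra $S(V)$. Its homological algebra resembles that of a reductive $p$-adic group. For such a group, $\Ext$-groups satisfy the duality of Schneider--Stuhler \cite{SS} (see also \cite{BBK, FP, NP}), and Meyer \cite{Me} showed that discrete series have no higher extensions with tempered representations. Opdam--Solleveld \cite{OS} proved the latter statement for affine Hecke algebras with positive parameters. These two vanishing theorems rest on Schwartz algebras.

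Chan \cite{Ch} proved both the duality and the vanishing for $\HH$ by algebraic methods, with no restriction on the root system or the parameters. His thesis \cite[Chapter 8]{Ch0} has a second proof of the vanishing, through the Langlands classification. The projective resolution constructed in \cite{Ch} remains the basic tool in recent computations \cite{CZ, Che}.

Dualities of this kind can also be approached through general ring theory. One way is to combine the Frobenius structure of $\HH$ over its center, due to Brown--Gordon--Stroppel \cite[Theorem 4.4]{BGS}, with the methods of Iyama--Reiten \cite{IR}. Another is to combine a bimodule Koszul resolution \cite{BG} with Van den Bergh duality \cite{VdB}; compare \cite{CO} for affine Hecke algebras. Each requires the computation of a dualizing bimodule and then an abstract duality theorem. We need neither step.

\subsection{}
We prove both main results of \cite{Ch}. Let $\HH$ be attached to a root datum $(R,V,R^\vee,V^\vee,\Pi)$ and a parameter function $k:\Pi\to\CC$, and put $n=\dim V$. The dual modules $X^*$ and $X^\bullet$, the Iwahori--Matsumoto twist $\iota(X)$ and the module $\DD(X)=\iota(X^\bullet)^*$ are recalled in Section \ref{ss duals}.

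\begin{theorem}\label{thm dual intro}
(\cite[Theorem 1.1]{Ch}; Theorem \ref{thm dual} below)
Let $X$ and $Y$ be $\HH$-modules of finite dimension.
\begin{enumerate}
\item There is a natural non-degenerate pairing
\[ \Ext^i_\HH(X,Y)\times \Ext^{n-i}_\HH(X^*,\iota(Y)^\bullet)\to\CC .\]
\item The Yoneda product
\[ \Ext^{n-i}_\HH(Y,\DD(X))\otimes\Ext^i_\HH(X,Y)\to\Ext^n_\HH(X,\DD(X)) \]
is non-degenerate.
\end{enumerate}
Under a natural isomorphism $\Ext^{n-i}_\HH(Y,\DD(X))\cong\Ext^{n-i}_\HH(X^*,\iota(Y)^\bullet)$, the first pairing is the second one followed by a linear functional $\mathscr D_X$ that depends only on $X$.
\end{theorem}

\begin{theorem}\label{thm ds intro}
(\cite[Theorem 1.2]{Ch}; Theorem \ref{thm ds} below)
Suppose that $R$ spans $V$. If $X$ is an irreducible tempered module and $Y$ is an irreducible discrete series, then $\Ext^i_\HH(X,Y)$ is one-dimensional when $i=0$ and $X\cong Y$, and is zero in all other cases.
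\end{theorem}

The proofs give slightly more. In Theorem \ref{thm dual intro}(2), $Y$ may have infinite dimension. The vanishing for $i>0$ in Theorem \ref{thm ds intro} holds for reducible finite-dimensional modules too, and with $X$ and $Y$ in either order.

\subsection{}
The idea is to work in the ordinary Koszul complex
\[ K(X,Y)=\wedge V^\vee\otimes\Hom_\CC(X,Y) \]
of the commutative algebra $S(V)$. The group $W$ acts on it, in general without commuting with the differential. Even so, \emph{the vectors fixed by any one simple reflection form a subcomplex} (Lemma \ref{lem key}). This is the only computation we make with the Hecke relation. It has three consequences.
\begin{enumerate}
\item[(a)] The subcomplex $K(X,Y)^W$ computes $\Ext_\HH(X,Y)$, and multiplication of cochains is the Yoneda product. The resolution behind this is, as a complex of vector spaces, a classical Koszul complex. So the induction and the filtration argument of \cite[Section 3]{Ch} are not needed.
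\item[(b)] The complex $K(X,Y)^W$ is also a quotient of $K(X,\DD(Y))$. All of Theorem \ref{thm dual intro} then comes from the fact that a commutator has trace zero. This replaces the calculations with Drinfeld's generators and the step-by-step transport of traces along Yoneda extensions in \cite[Sections 4 and 5]{Ch}.
\item[(c)] The Coxeter complex joins the invariant subcomplex of $K(X,\DD(Y))$ to that quotient. In the situation of Theorem \ref{thm ds intro} it shifts cohomology by $n$ degrees, and there are no cochains above degree $n$. In contrast with \cite[Sections 6 and 7]{Ch}, we use no parabolic induction, no computation of an Aubert dual, no spectral sequence and no duality theorem.
\end{enumerate}
Apart from textbook homological algebra, we assume only the basic structure of $\HH$, the exactness of the Koszul complex of a regular sequence, and the fact that the Coxeter complex is a sphere.

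Several ingredients come from earlier work. The complex $K(X,Y)^W$ is the one in \cite[Proposition 3.7]{Ch}, and our pairing of cochains is Chan's up to sign. Its model is Poincar\'e duality in relative Lie algebra cohomology \cite[Chapter I]{BW}. Writing the differential as a commutator is a standard device of Koszul duality; see \cite{BCG} for Koszul duality in the setting of graded Hecke algebras. The use of the Coxeter complex, which follows Kato \cite{Ka}, and the use of a fundamental weight to separate $X$ from $\DD(Y)$ are both taken from \cite{Ch}. Our contribution is to place these ingredients in the larger complex $K(X,Y)$, where Lemmas \ref{lem key} and \ref{lem average} take over from the long computations.

\subsection{}
Section \ref{s prelim} fixes notation. Sections \ref{s koszul}, \ref{s duality} and \ref{s ds} carry out (a), (b) and (c) respectively.

\section{Preliminaries}\label{s prelim}

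\subsection{Root systems and notation}
Let $R$ be a reduced root system in a finite-dimensional real vector space $V_0$. It need not be crystallographic, and it need not span $V_0$. Let $V$ be the complexification of $V_0$, let $V^\vee$ be its dual, and fix dual bases $e_1,\dots,e_n$ of $V$ and $e^1,\dots,e^n$ of $V^\vee$. A root $\alpha$ has a coroot $\alpha^\vee\in R^\vee\subset V^\vee$ and gives the reflection $s_\alpha(v)=v-\alpha^\vee(v)\alpha$. The reflections generate a finite group $W$, with sign character $\sgn=\det_V$.

Fix a set $\Pi$ of simple roots. For $J\subset\Pi$ put $W_J=\langle s_\alpha:\alpha\in J\rangle$. The longest element $w_0$ of $W$ is an involution, and $-w_0$ permutes $\Pi$.

\subsection{Graded affine Hecke algebras}
Let $k:\Pi\to\CC$, $\alpha\mapsto k_\alpha$, take equal values on $W$-conjugate roots. Write $S=S(V)$ for the symmetric algebra.

\begin{definition}\cite[Section 4]{Lu}
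The \emph{graded affine Hecke algebra} $\HH$ contains $S$ and the group algebra $\CC[W]=\bigoplus_w\CC t_w$ as subalgebras, multiplication $\CC[W]\otimes S\to\HH$ is a linear isomorphism, and
\begin{equation}\label{eq hecke}
t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=k_\alpha\,\alpha^\vee(v)\qquad(\alpha\in\Pi,\ v\in V).
\end{equation}
\end{definition}

The algebra $\HH$ is a finite module over its center $S^W$ \cite[Proposition 4.5]{Lu}, so its irreducible modules have finite dimension. We always form $\Ext_\HH$ in the category of all left $\HH$-modules.

\section{Koszul complex for $\HH$-modules}\label{s koszul}

In this section we find the $\Ext$-groups of $\HH$, together with their products, inside the Koszul complex of $S$. The modules may have any dimension.

\subsection{The commutative Koszul complex}
For $S$-modules $X$ and $Y$ put
\[ K^i(X,Y)=\wedge^iV^\vee\otimes\Hom_\CC(X,Y)=\Hom_\CC(X,\wedge^iV^\vee\otimes Y). \]
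There is an associative product $K^j(Y,Z)\otimes K^i(X,Y)\to K^{i+j}(X,Z)$, given by $(\mu\otimes g)(\lambda\otimes f)=(\mu\wedge\lambda)\otimes gf$. The element
\[ \Theta_X=\sum_{r} e^r\otimes e_r\in K^1(X,X) \]
is independent of the basis, and $\Theta_X^2=0$ because the operators $e_r$ commute. Hence
\[ d\eta=\Theta_Y\eta-(-1)^i\eta\,\Theta_X\qquad(\eta\in K^i(X,Y)) \]
satisfies $d^2=0$ and the Leibniz rule $d(\zeta\eta)=(d\zeta)\eta+(-1)^{\deg\zeta}\zeta\,d\eta$. Explicitly,
\begin{equation}\label{eq d}
d(\lambda\otimes f)=\sum_r (e^r\wedge\lambda)\otimes(e_rf-fe_r).
\end{equation}

We need one classical fact:
\begin{equation}\label{eq koszul}
H^i(K(S,Y))=0\qquad\text{for } i>0 .
\end{equation}
Indeed, the Koszul complex $S\otimes\wedge V\otimes S$ of the regular sequence $(e_r\otimes1-1\otimes e_r)_r$ in $S\otimes S$ is a resolution of $S$ \cite[Corollary 4.5.5]{We}. Its terms are free over the left factor $S$, and $\Hom_S(-,Y)$ turns it into $K(S,Y)$. So $H^i(K(S,Y))=\Ext^i_S(S,Y)$.

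\subsection{Invariant subcomplexes}
From now on $X$, $Y$ and $Z$ are $\HH$-modules. Then $W$ acts on $K(X,Y)$ by
\[ w(\lambda\otimes f)=w(\lambda)\otimes t_wft_w^{-1}, \]
and this action respects products.

\begin{lemma}\label{lem key}
For every $J\subset\Pi$, the space $K(X,Y)^{W_J}$ is stable under $d$.
\end{lemma}

\begin{proof}
It is enough to treat a single simple reflection $s=s_\alpha$. Abbreviate $\alpha^\vee\otimes1$ to $\alpha^\vee$ and $1\otimes t_s$ to $t$. By (\ref{eq hecke}), on any $\HH$-module,
\[ s(\Theta)=\sum_r s(e^r)\otimes\bigl(s(e_r)+k_\alpha\alpha^\vee(e_r)t_s\bigr)=\Theta-k_\alpha\,\alpha^\vee t .\]
So if $\eta\in K^i(X,Y)$ is fixed by $s$, then
\[ d\eta-s(d\eta)=k_\alpha\,\alpha^\vee(t\eta-\eta t). \]
Since $s$ acts trivially on $V^\vee/\CC\alpha^\vee$, we have $\alpha^\vee\wedge s(\lambda)=\alpha^\vee\wedge\lambda$ for all $\lambda\in\wedge V^\vee$. Therefore $\alpha^\vee\eta=\alpha^\vee s(\eta)=\alpha^\vee t\eta t$. Multiplying on the right by $t$ gives $\alpha^\vee\eta t=\alpha^\vee t\eta$, so $s(d\eta)=d\eta$.
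\end{proof}

\subsection{$\Ext$-groups and the Yoneda product}
By Lemma \ref{lem key} we have a complex
\[ C(X,Y)=K(X,Y)^W,\qquad C^i(X,Y)=\Hom_W(X,\wedge^iV^\vee\otimes Y). \]
By (\ref{eq d}), its cocycles of degree $0$ are exactly the $\HH$-linear maps.

\begin{proposition}\label{prop ext}
There are natural isomorphisms $H^i(C(X,Y))\cong\Ext^i_\HH(X,Y)$. They take the product of cochains to the Yoneda product.
\end{proposition}

\begin{proof}
For an element $x$ of an $\HH$-module $X$, let $\rho_x:\HH\to X$ be the $\HH$-linear map $h\mapsto hx$. Put $I(Y)=C(\HH,Y)$. This is a complex of $\HH$-modules under $h.\eta=\eta\rho_h$, and its terms are the coinduced modules $\Hom_W(\HH,\wedge^iV^\vee\otimes Y)$. Frobenius reciprocity gives a bijection
\begin{equation}\label{eq frob}
C(X,Y)\xrightarrow{\ \sim\ }\Hom_\HH(X,I(Y)),\qquad \eta\mapsto\widehat\eta,\quad \widehat\eta(x)=\eta\rho_x,
\end{equation}
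whose inverse is evaluation at $1\in\HH$. It commutes with $d$ because $d\rho_x=0$. Each functor $C^i(-,Y)$ is exact, as $W$ is finite. Thus each $I^i(Y)$ is injective.

Since $\HH=\CC[W]\otimes S$, restriction of maps from $\HH$ to $S$ is a bijection $I(Y)\to K(S,Y)$. It commutes with $d$ because the inclusion $S\subset\HH$ is $S$-linear. By (\ref{eq koszul}), the only cohomology of $I(Y)$ is $\Hom_\HH(\HH,Y)$, in degree $0$. Hence $y\mapsto\rho_y$ makes $I(Y)$ an injective resolution of $Y$, and (\ref{eq frob}) gives the first assertion.

Let $\eta\in C^i(X,Y)$ and $\zeta\in C^j(Y,Z)$ be cocycles. Their Yoneda product is computed by extending $\widehat\zeta:Y\to I^j(Z)$ to an $\HH$-linear chain map $I(Y)\to I(Z)[j]$ and composing it with $\widehat\eta$. By associativity and the Leibniz rule, left multiplication by $\zeta$ is such an extension. Its composite with $\widehat\eta$ is $\widehat{\zeta\eta}$.
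\end{proof}

Other conventions for the Yoneda product differ from this one by signs depending only on the degrees. They have no effect on non-degeneracy.

\section{Duality for $\Ext$-groups}\label{s duality}

In this section we realize $C(X,Y)$ as a quotient of a second Koszul complex, and deduce Theorem \ref{thm dual intro}.

\subsection{Dual modules}\label{ss duals}
As in \cite[Section 4]{Ch}, the algebra $\HH$ has an involution $\iota$ and two $\CC$-linear anti-involutions $\bullet$ and $*$, given on generators by
\begin{align*}
\iota(v)&=-v, & v^\bullet&=v, & v^*&=-t_{w_0}\,w_0(v)\,t_{w_0},\\
\iota(t_w)&=\sgn(w)t_w, & t_w^\bullet&=t_w^{-1}, & t_w^*&=t_w^{-1}.
\end{align*}
The module $\iota(X)$ is $X$ with the action twisted by $\iota$. The modules $X^\bullet$ and $X^*$ are the linear dual of $X$, with $h$ acting by the transpose of $h^\bullet$ and of $h^*$ respectively.

For $X$ of finite dimension, $\DD(X)=\iota(X^\bullet)^*$ is therefore the vector space $X$ with the action twisted by the automorphism $\delta(h)=\iota(h^*)^\bullet$. On generators,
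\begin{equation}\label{eq delta}
\delta(t_w)=\sgn(w)t_w,\qquad \delta(v)=t_{w_0}\,w_0(v)\,t_{w_0}.
\end{equation}
We use this twist to define $\DD(X)$ for every module $X$. One sees on generators that $\delta^2=1$ and $\delta(\iota(h^\bullet))=h^*$. Hence
\begin{equation}\label{eq DD}
\DD(\DD(X))=X,\qquad \iota(\DD(X))^\bullet=X^* .
\end{equation}

\subsection{Averaging over $W$}
The complexes $K(X,Y)$ and $K(X,\DD(Y))$ have the same underlying graded space, and their $W$-actions differ by $\sgn$. Let $d$ and $d'$ be their respective differentials. Let $p=|W|^{-1}\sum_{w}w$ be the averaging operator for the action on $K(X,Y)$. Its image is $C(X,Y)$.

\begin{lemma}\label{lem average}
We have $pd'=dp$. In other words, $p:K(X,\DD(Y))\to C(X,Y)$ is a chain map.
\end{lemma}

\begin{proof}
Since the simple reflections generate $W$,
\[ \ker p=\sum_{\alpha\in\Pi}(1-s_\alpha)K(X,Y)=\sum_{\alpha\in\Pi}K(X,\DD(Y))^{s_\alpha}. \]
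This space is stable under $d'$ by Lemma \ref{lem key}, so both $pd'$ and $dp$ vanish on it.

It remains to consider $\eta\in C(X,Y)$. Using the basis $(w_0(e_r))_r$ and (\ref{eq delta}), we find
\[ \Theta_{\DD(Y)}=\sum_r w_0(e^r)\otimes t_{w_0}e_rt_{w_0}=w_0(\Theta_Y). \]
As $\eta$ is fixed by $w_0$, it follows that $d'\eta-d\eta=(w_0-1)(\Theta_Y\eta)$, which lies in $\ker p$. Thus $pd'\eta=pd\eta$. By Lemma \ref{lem key}, $pd\eta=d\eta=dp\eta$.
\end{proof}

\subsection{Duality theorem}

\begin{theorem}\label{thm dual}
Let $X$ be an $\HH$-module of finite dimension. There is a linear functional $\mathscr D_X$ on $\Ext^n_\HH(X,\DD(X))$ with the following properties.
\begin{enumerate}
\item For every $\HH$-module $Y$ and every $i$, the Yoneda product followed by $\mathscr D_X$ identifies $\Ext^{n-i}_\HH(Y,\DD(X))$ with the linear dual of $\Ext^i_\HH(X,Y)$, naturally in $X$ and $Y$. In particular, this Yoneda product is non-degenerate.
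\item If $Y$ has finite dimension, there is a natural isomorphism
\[ \Ext^{n-i}_\HH(Y,\DD(X))\cong\Ext^{n-i}_\HH(X^*,\iota(Y)^\bullet). \]
It turns the pairing in (1) into a natural non-degenerate pairing of $\Ext^i_\HH(X,Y)$ with $\Ext^{n-i}_\HH(X^*,\iota(Y)^\bullet)$.
\end{enumerate}
\end{theorem}

\begin{proof}
On $K^n(X,\DD(X))=\wedge^nV^\vee\otimes\End_\CC(X)$ define
\[ \Tr\bigl((e^1\wedge\dots\wedge e^n)\otimes f\bigr)=\tr(f). \]
This functional is $W$-invariant, because the sign character of $\wedge^nV^\vee$ cancels the sign in (\ref{eq delta}). Apply Lemma \ref{lem average} to the pair $(X,\DD(X))$, for which $d'$ is the differential of $K(X,X)$. For $\xi\in C^{n-1}(X,\DD(X))$ we get
\begin{equation}\label{eq stokes}
\Tr(d\xi)=\Tr(pd'\xi)=\Tr(d'\xi)=0,
\end{equation}
since by (\ref{eq d}) the coefficient of $d'\xi$ is a sum of commutators in $\End_\CC(X)$. By Proposition \ref{prop ext}, $\Tr$ therefore induces a functional $\mathscr D_X$ on $\Ext^n_\HH(X,\DD(X))$.

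The wedge product identifies $\wedge^{n-i}V^\vee$ with the dual of $\wedge^iV^\vee$. As $\dim X<\infty$, the form $\tr(gf)$ identifies $\Hom_\CC(Y,X)$ with the dual of $\Hom_\CC(X,Y)$. Hence the $W$-invariant pairing $(\zeta,\eta)\mapsto\Tr(\zeta\eta)$ identifies $K^{n-i}(Y,\DD(X))$ with the dual of $K^i(X,Y)$. Taking invariants under the finite group $W$, it identifies $C^{n-i}(Y,\DD(X))$ with the dual of $C^i(X,Y)$. For invariant cochains with $\deg\zeta+\deg\eta=n-1$, the Leibniz rule and (\ref{eq stokes}) give
\[ \Tr((d\zeta)\eta)=-(-1)^{\deg\zeta}\Tr(\zeta\,d\eta). \]
So the differentials of the two complexes are transposes of each other up to sign, and their cohomology groups are dual. By Proposition \ref{prop ext}, the induced pairing is the Yoneda product followed by $\mathscr D_X$. It is natural in $Y$ by associativity, and in $X$ because $\tr(fg)=\tr(gf)$. This proves (1).

For (2), let $Y$ and $Z$ have finite dimension. On $\iota(Y)^\bullet$, an element $v\in V$ acts by the transpose of $-v$, and $t_w$ acts by the transpose of $\sgn(w)t_w^{-1}$. The same holds for $Z$. Hence the transpose $f^{\mathsf T}:\iota(Z)^\bullet\to\iota(Y)^\bullet$ of a linear map $f:Y\to Z$ satisfies
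\[ vf^{\mathsf T}-f^{\mathsf T}v=(vf-fv)^{\mathsf T},\qquad t_wf^{\mathsf T}t_w^{-1}=(t_wft_w^{-1})^{\mathsf T}. \]
So $\lambda\otimes f\mapsto\lambda\otimes f^{\mathsf T}$ is an isomorphism of complexes $C(Y,Z)\cong C(\iota(Z)^\bullet,\iota(Y)^\bullet)$. Now take $Z=\DD(X)$ and use (\ref{eq DD}).
\end{proof}

\begin{remark}
The case $Y=X$, $i=0$ shows that $\Ext^n_\HH(X,\DD(X))$ is dual to $\End_\HH(X)$. It is therefore non-zero whenever $X\neq0$.
\end{remark}

\section{Extensions of discrete series}\label{s ds}

In this section we prove Theorem \ref{thm ds intro}, independently of Theorem \ref{thm dual}. We suppose that $R$ spans $V$, so that $n=|\Pi|$. We may take $n\geq1$, since otherwise $\HH=\CC$.

\subsection{Coxeter complex}
The reflecting hyperplanes triangulate the unit sphere of $V_0$, and the simplices of dimension $n-1-r$ correspond to the cosets $wW_J$ with $|J|=r$ \cite[Section 1.15]{Hu}. Order the vertices of the fundamental simplex and transport this order by $W$. The boundary maps are then signed sums of the projections $W/W_J\to W/W_{J'}$ for $J\subset J'$. The reduced homology of the sphere is spanned by the top cycle $|W|^{-1}\sum_w\sgn(w)w$. So we have the classical exact sequence of $W$-modules (cf.\ \cite{So})
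\begin{equation}\label{eq cox}
0\to\sgn\to\CC[W]\to\bigoplus_{|J|=1}\CC[W/W_J]\to\dots\to\bigoplus_{|J|=n}\CC[W/W_J]=\CC\to0 .
\end{equation}

\begin{lemma}\label{lem cox}
Let $X$ and $Y$ be $\HH$-modules, and put $K=K(X,\DD(Y))$. There is an exact sequence of complexes
\[ 0\to K^W\to\bigoplus_{|J|=n-1}K^{W_J}\to\dots\to\bigoplus_{|J|=0}K^{W_J}\xrightarrow{\ p\ }C(X,Y)\to0 .\]
\end{lemma}

\begin{proof}
Apply the exact functor $\Hom_W(-,K)$ to (\ref{eq cox}). The last map becomes the projection of $K$ onto its $\sgn$-isotypic part. This is $p:K\to C(X,Y)$, which is a chain map by Lemma \ref{lem average}. The other maps become signed sums of inclusions $K^{W_{J'}}\subset K^{W_J}$, and these spaces are subcomplexes by Lemma \ref{lem key}.
\end{proof}

\subsection{Vanishing theorem}
Let $(\omega_\alpha)_{\alpha\in\Pi}$ be the fundamental weights, that is, the basis of $V$ dual to the simple coroots. They are permuted by $-w_0$.

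\begin{definition}
A finite-dimensional $\HH$-module is \emph{tempered} if all eigenvalues of all $\omega_\alpha$ on it have real part $\leq0$. It is a \emph{discrete series} if they all have real part $<0$.
\end{definition}

These eigenvalues are the coordinates of the $S$-weights of the module in the basis of simple coroots, so this agrees with \cite[Definition 7.1]{Ch}.

\begin{theorem}\label{thm ds}
Let $X$ and $Y$ be tempered $\HH$-modules, at least one of which is a discrete series. Then $\Ext^i_\HH(X,Y)=0$ for all $i>0$. If both are irreducible, then $\Ext^0_\HH(X,Y)$ is one-dimensional for $X\cong Y$ and zero otherwise.
\end{theorem}

\begin{proof}
Put $K=K(X,\DD(Y))$. We first show that $K^{W_J}$ has zero cohomology for every proper subset $J$ of $\Pi$. Choose $\beta\in\Pi\setminus J$, put $\omega=\omega_\beta$, and let $c:K^i\to K^{i-1}$ be contraction with $\omega$ in the factor $\wedge V^\vee$. As $W_J$ fixes $\omega$, the map $c$ preserves $K^{W_J}$. From (\ref{eq d}) we get Cartan's formula
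\[ (dc+cd)(\lambda\otimes f)=\lambda\otimes(\delta(\omega)f-f\omega)\qquad(f\in\Hom_\CC(X,Y)). \]
By (\ref{eq delta}), $\delta(\omega)$ is conjugate in $\HH$ to $w_0(\omega)$, which is the negative of a fundamental weight. So its eigenvalues $b$ on $Y$ and the eigenvalues $a$ of $\omega$ on $X$ satisfy $\operatorname{Re}b\geq0\geq\operatorname{Re}a$, with at least one inequality strict. The eigenvalues of $dc+cd$ are the differences $b-a$, and none of them is zero. Thus $dc+cd$ is a null-homotopic automorphism of the finite-dimensional complex $K^{W_J}$, which therefore has zero cohomology.

This applies to each of the $n$ middle terms in Lemma \ref{lem cox}. Cut that sequence into $n$ short exact sequences. All their connecting maps are isomorphisms, and so
\[ \Ext^i_\HH(X,Y)\cong H^i(C(X,Y))\cong H^{i+n}(K^W). \]
For $i>0$ the last group is zero, because $\wedge^{i+n}V^\vee=0$. The assertion about $i=0$ is Schur's lemma.
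\end{proof}

\end{document}
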